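\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{examplectd}{Example 1 (Ctd.)}

\newcommand{\out}{\mathsf{out}}
\newcommand{\sol}{\mathsf{sol}}
\newcommand{\pr}[1]{\textsl{#1}}
\newcommand{\admits}{\rightsquigarrow}

\title{A Short Proof of the Complexity of Consistency and other Properties of Quantified Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bordeaux, Cadoli and Mancini extended consistency, substitutability and related notions to quantified constraints by means of \emph{outcomes}, the tuples that can arise when a winning strategy is played. They proved that the resulting properties are PSPACE-complete. For Boolean instances with $k$ quantifier blocks, the first existential, they placed the ``deep'' properties between $\Pi_k^p$ and $\Pi_{k+1}^p$.

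We give a shorter proof. A tuple is an outcome exactly when the formula stays true after each of its prefixes is substituted, and this test yields all the upper bounds. A single reduction, which adds one clause on two new variables, yields all their lower bounds. The argument also closes the gap in the bounded case: every deep property is $\Pi_k^p$-complete. With one more reduction, every ``shallow'' property is $\Pi_{k+1}^p$-complete.
\end{abstract}

\section{Introduction}

\subsection{Quantified Constraints and their Properties}

Constraint solvers save work by detecting properties of values. A value may occur in no solution, for instance, or it may always be replaceable by another. For Quantified Constraint Satisfaction Problems (QCSP), such notions have to take account of the quantifier prefix. Bordeaux, Cadoli and Mancini \cite{BCM07} achieved this by replacing solutions with outcomes. They defined fourteen properties, nine \emph{deep} and five \emph{shallow}.

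Their main complexity theorem, Propositions 11--13 of \cite{BCM07}, has two parts.
\begin{itemize}
\item Each property is PSPACE-complete, under each of five encodings of the constraints.
\item For Boolean circuits under a $\Sigma_k$ prefix, the deep properties are $\Pi_k^p$-hard and lie in $\Pi_{k+1}^p$. Four of them (inconsistency, implication, determinacy and dependence) are $\Pi_k^p$-complete.
\end{itemize}

\subsection{Reasoning with Outcomes}

The obstacle to an upper bound is that an outcome is defined by the existence of a strategy, which can have exponential size. In \cite{BCM07} a tuple is tested by adding constraints that force a strategy to pass through it. For the bounded case, copies of the enlarged formula are then combined, negated where necessary, and put back into prenex form, property by property. The enlarged formula keeps the whole quantifier prefix, and this costs one level of the hierarchy whenever a tuple must be shown \emph{not} to be an outcome.

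We substitute the values of the tuple one at a time, and check that the formula never becomes false. No constraint is added and no prefixes are merged. Moreover, the checks can begin once the whole first existential block has been substituted, so the test has one quantifier block \emph{fewer} than the input.

\subsection{Overview of the Contributions}

Section~\ref{sec:qcsp} states the prefix test, and Section~\ref{sec:properties} recalls the fourteen properties. Section~\ref{sec:complexity} derives the complexity theorem, with an exact level for every property in the bounded case. Section~\ref{sec:further}, which the theorem does not need, shows that the same test also justifies the simplification rules and the local reasoning of \cite{BCM07}. Section~\ref{sec:conclusion} discusses the origin of the ideas.

All proofs are in the Appendix. They use no result of \cite{BCM07}. The only outside facts are the classical ones on Quantified Boolean Formulae (QBF) recalled in Section~\ref{sec:encoding}.

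\section{Quantified Constraint Satisfaction Problems}
\label{sec:qcsp}

\subsection{Definition and Notation}

A QCSP is a formula
\[
\phi:\quad Q_1x_1\in D_1\ \dots\ Q_nx_n\in D_n.\ C,
\]
where each $Q_i$ is $\exists$ or $\forall$, each domain $D_i$ is finite and non-empty,\footnote{With an empty domain there are no tuples, and all the properties below hold vacuously. Excluding this case does not affect their complexity.} and $C$ is a conjunction of constraints. Truth has its usual logical meaning. A \emph{tuple} is an element $t=(t_1,\dots,t_n)$ of $D_1\times\dots\times D_n$. The tuples satisfying $C$ are the \emph{solutions}, and they form the set $\sol$. We write $t_{\le j}$ for $(t_1,\dots,t_j)$, and $t[i:=b]$ for $t$ with its $i$th entry changed to $b$.

\subsection{Game-Theoretic Material}

\subsubsection{Strategies and Outcomes}

\begin{definition}[\cite{BCM07}]
A \emph{strategy} $s$ gives, for each existential $x_i$, a function $s_i$ from the values of the universal variables preceding $x_i$ to $D_i$. A \emph{scenario} of $s$ is a tuple whose existential entries are those prescribed by these functions. The strategy is \emph{winning} if all its scenarios are solutions. An \emph{outcome} is a scenario of some winning strategy, and $\out$ is the set of outcomes.
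\end{definition}

\subsubsection{Positions}

A \emph{position} is a sequence $p\in D_1\times\dots\times D_j$ with $0\le j\le n$. Its \emph{prefixes} include the empty sequence and $p$ itself. If $j<n$, its \emph{children} are the positions $(p,b)$ with $b\in D_{j+1}$, and $p$ is \emph{existential} or \emph{universal} according to $Q_{j+1}$.

We call $p$ \emph{true} if the formula that remains after substituting $p$ for $x_1,\dots,x_j$ is true. By the meaning of the quantifiers:
\begin{itemize}
\item a position of length $n$ is true iff it is a solution;
\item an existential position is true iff some child is true;
\item a universal position is true iff every child is true.
\end{itemize}
Call a set $T$ of positions \emph{closed} if each member is a solution, or is existential with some child in $T$, or is universal with every child in $T$. By downward induction on length, \emph{every member of a closed set is true}.

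\subsubsection{The Prefix Test}

\begin{proposition}\label{prop:prefix}
A position extends to an outcome iff all its prefixes are true.
\end{proposition}

For the empty position, this says that $\phi$ has an outcome iff it is true. For a position of length $n$, it describes $\out$ without mentioning strategies.

\begin{example}
Consider
\[
\exists x_1\in\{0,1,2\}\ \forall x_2\in\{1,2\}.\ (x_1=0\ \vee\ x_1=x_2).
\]
The solutions are $(0,1)$, $(0,2)$, $(1,1)$ and $(2,2)$. The only true position of length one is $(0)$, so the outcomes are $(0,1)$ and $(0,2)$.
\end{example}

\section{Definitions of the Properties}
\label{sec:properties}

The following are the definitions of \cite{BCM07}, arranged so that the deep and shallow versions can be read together. Fix a variable $x_i$, existential or universal. Below, $a$ and $b$ lie in $D_i$, and $t|_V$ is the restriction of $t$ to a set $V$ of variables.

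\begin{definition}
Four deep properties have no separate shallow version:
\[
\begin{array}{lcl}
\pr{inconsistent}(x_i,a)&\equiv&\forall t\in\out.\ t_i\ne a\\
\pr{implied}(x_i,a)&\equiv&\forall t\in\out.\ t_i=a\\
\pr{determined}(x_i)&\equiv&\forall t\in\out.\ \forall b\ne t_i.\ t[i:=b]\notin\out\\
\pr{dependent}(V,x_i)&\equiv&\forall t,t'\in\out.\ (t|_V=t'|_V\rightarrow t_i=t'_i).
\end{array}
\]
For an outcome $t$, write $t\admits_d b$ if $t[i:=b]$ is an outcome, and $t\admits_s b$ if the position $(t_{\le i-1},b)$ extends to an outcome. The other five properties are \emph{deep} when $\admits$ is read as $\admits_d$, and \emph{shallow} when it is read as $\admits_s$:
\[
\begin{array}{lcl}
\pr{fixable}(x_i,a)&\equiv&\forall t\in\out.\ t\admits a\\
\pr{substitutable}(x_i,a,b)&\equiv&\forall t\in\out.\ (t_i=a\rightarrow t\admits b)\\
\pr{removable}(x_i,a)&\equiv&\forall t\in\out.\ (t_i=a\rightarrow\exists b\ne a.\ t\admits b)\\
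\pr{interchangeable}(x_i,a,b)&\equiv&\pr{substitutable}(x_i,a,b)\wedge\pr{substitutable}(x_i,b,a)\\
\pr{irrelevant}(x_i)&\equiv&\forall t\in\out.\ \forall b.\ t\admits b.
\end{array}
\]
\end{definition}

\section{Complexity Results}
\label{sec:complexity}

\subsection{Encodings and Classical Facts}
\label{sec:encoding}

The input is a QCSP together with the arguments of the property. Domains are given as lists, or as integer intervals with bounds in binary. As in \cite{BCM07}, $C$ may be (I) a Boolean circuit, (II) a CNF, (III) a conjunction of tables, (IV) a conjunction of linear or polynomial equalities and inequalities, or (V) a program. In every case, membership in $\sol$ is assumed to be decidable in time polynomial in the input.

A \emph{$\Sigma_k$QBF} is a formula $\exists M_1\forall M_2\dots Q M_k.\ C$ with $k$ alternating, possibly empty, blocks of Boolean variables, where $C$ is a circuit. Recall that $\Sigma_0^p=\mathrm{P}$ and that $\Pi_k^p$ is coNP with a $\Sigma_{k-1}^p$ oracle. We use two facts.
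\begin{itemize}
\item Truth, and hence falsity, of QBFs in 3CNF is PSPACE-complete \cite{SM73}.
\item For fixed $k\ge1$, truth of $\Sigma_k$QBFs is $\Sigma_k^p$-complete. Dually, truth of QBFs with $k$ blocks, the first universal, is $\Pi_k^p$-complete \cite{Sto76,Wra76}.
\end{itemize}

\subsection{A Common Source for the Upper Bounds}

Proposition~\ref{prop:prefix} turns every basic condition of Section~\ref{sec:properties} into questions about the truth of positions.

\begin{proposition}\label{prop:tests}
Suppose that $x_1,\dots,x_m$ are existential, where $m\ge0$.
\begin{enumerate}
\item A tuple $t$ is an outcome iff $t_{\le j}$ is true for all $j$ with $m\le j\le n$.
\item An outcome $t$ satisfies $t\admits_s b$ iff $(t_{\le i-1},b)$ is true.
\end{enumerate}
\end{proposition}

\subsection{Complexity Characterizations}

\begin{proposition}\label{prop:pspace}
Under each of the encodings (I)--(V), each of the fourteen properties is PSPACE-complete.
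\end{proposition}

As in \cite{BCM07}, the upper bound only needs membership in $\sol$ to be decidable in polynomial \emph{space}. The lower bound comes from one construction, in which all fourteen properties hold together or fail together.

\begin{proposition}\label{prop:ph}
Fix $k\ge1$. On $\Sigma_k$QBFs, each of the nine deep properties is $\Pi_k^p$-complete, and each of the five shallow properties is $\Pi_{k+1}^p$-complete.
\end{proposition}

These two statements contain Propositions 11--13 of \cite{BCM07}. The second goes further in two ways. It lowers the upper bound from $\Pi_{k+1}^p$ to $\Pi_k^p$ for deep fixability, substitutability, removability, interchangeability and irrelevance. It also gives the level of the shallow properties, which was not determined there.

\section{Simplifications and Local Reasoning}
\label{sec:further}

\subsection{Restricting a Domain}

The next statement covers the four simplification rules of \cite[Propositions 6--9]{BCM07}.

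\begin{proposition}\label{prop:simplify}
Let $x_i$ be existential and $D'\subseteq D_i$. Suppose that every outcome $t$ has some $b\in D'$ with $t\admits_s b$. Then replacing $D_i$ by $D'$ does not change the truth value of $\phi$.
\end{proposition}

Take $D'=\{a\}$ when $a$ is shallow-fixable, and $D'=D_i\setminus\{a\}$ when $a$ is shallow-removable. The rules for universal variables are the same statement applied to $\neg\phi$.

\subsection{Reasoning on Single Constraints}

For a constraint $c$ of $\phi$, let $\phi_c$ be $\phi$ with all other constraints deleted. The following is Proposition 14 of \cite{BCM07}.

\begin{proposition}\label{prop:local}
Inconsistency, implication, determinacy and dependence hold in $\phi$ if they hold in some $\phi_c$. Deep fixability, substitutability, interchangeability and irrelevance hold in $\phi$ if they hold in every $\phi_c$.
\end{proposition}

The proof shows along the way that, in the definition of deep substitutability, it is enough to ask that $t[i:=b]$ be a \emph{solution}. Propositions 2 and 3 of \cite{BCM07} assert the same of removability, and deduce that a value removable in the purely existential problem is deep-removable in $\phi$. These two assertions are incorrect, although the complexity theorem does not depend on them.

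\begin{examplectd}
The solutions with $x_1=0$ are $(0,1)$ and $(0,2)$. Changing $x_1$ turns them into the solutions $(1,1)$ and $(2,2)$. Yet $0$ is not deep-removable for $x_1$, and deleting it makes the formula false. The replacement value depends on a universal variable that has not yet been played.
\end{examplectd}

\section{Concluding Remarks}
\label{sec:conclusion}

\subsection{Related Works}

The properties and the theorem reproved here are due to Bordeaux, Cadoli and Mancini \cite{BCM07}, following their conference paper \cite{BCM05}. We know of no other proof of the theorem. Our comparisons and proposition numbers refer to the arXiv text; we have not consulted the later journal version.

Two ideas in our proof are theirs. One is to search for a counterexample among all tuples, given a test for outcomes. The other is to obtain hardness from the fact that a false formula has every property vacuously. Both also appear, with solutions in place of outcomes, in their coNP-completeness results for classical constraints \cite{BCM08}. Our bound for the deep properties is that coNP argument with an oracle.

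Proposition~\ref{prop:prefix} is the finite-tree form of a familiar principle: in a safety game, the most permissive way to win is to stay in the winning region. See Bernet, Janin and Walukiewicz \cite{BJW02}. For quantified constraints, related ideas underlie the And/Or-tree definition of consistency by Bordeaux and Monfroy \cite{BM02} and the trees of winning strategies in Nightingale's thesis \cite{Nig07}. Closest is St\'ephan's compilation scheme \cite{Ste13}, whose optimal bases retain exactly the moves after which the remaining problem can be won. We claim no novelty for the principle. Our contribution is its use as the outcome test in the complexity proof, together with the common reduction and the exact levels in Proposition~\ref{prop:ph}.

\subsection{Conclusion}

Once outcomes are described by their prefixes, the fourteen properties can be handled by one algorithm and one reduction. The description also explains the difference between the two families. A deep property compares complete tuples, so it never needs to quantify over the first block again. A shallow property may ask about a position inside that block, and this costs exactly one level of the polynomial hierarchy.

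\appendix
\section{Proofs of the Propositions}
\setcounter{proposition}{0}

\subsection{The Complexity Theorem}

\begin{proposition}
A position extends to an outcome iff all its prefixes are true.
\end{proposition}

\begin{proof}
The prefixes of the scenarios of a winning strategy form a closed set: the scenarios are solutions, and the strategy supplies a move at each existential position and accepts every move at each universal one. Hence every prefix of an outcome is true.

Conversely, let all prefixes of $p$ be true. At an existential position $q$, play as follows. If $q$ is a proper prefix of $p$, follow $p$. Otherwise move to the first true child of $q$, or to the first child if none is true. This rule defines the functions $s_i$ one after another, since the earlier existential values are already functions of the earlier universal ones.

Every play starts at a true position, the empty one. From a true position, every universal move and every move of the rule leads to a true position. So every scenario is a solution, and the strategy is winning. When the universal values agree with $p$, the scenario extends $p$.
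\end{proof}

\begin{proposition}
Suppose that $x_1,\dots,x_m$ are existential, where $m\ge0$.
\begin{enumerate}
\item A tuple $t$ is an outcome iff $t_{\le j}$ is true for all $j$ with $m\le j\le n$.
\item An outcome $t$ satisfies $t\admits_s b$ iff $(t_{\le i-1},b)$ is true.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:prefix}. In (1), the prefixes shorter than $m$ are existential, so they are true as soon as $t_{\le m}$ is. In (2), the proper prefixes of $(t_{\le i-1},b)$ are prefixes of the outcome $t$, so they are true.
\end{proof}

\begin{proposition}
Under each of the encodings (I)--(V), each of the fourteen properties is PSPACE-complete.
\end{proposition}

\begin{proof}[Proof (membership)]
The truth of a position can be decided by depth-first search, storing only the current position. By Proposition~\ref{prop:tests}, the conditions $t\in\out$, $t\admits_d b$ and $t\admits_s b$ can therefore be decided in polynomial space. Each property is built from these conditions and from equalities by a fixed number of connectives and of quantifiers over tuples and values. Nested loops evaluate it in polynomial space.
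\end{proof}

\begin{proof}[Proof (hardness)]
Given a QBF $\phi$ with prefix $\mathcal Q$ and matrix $C$, take two new Boolean variables and put
\[
\psi:\quad \exists y\,\exists z\ \mathcal Q.\ (y\vee z)\wedge C.
\]
Consider in $\psi$ the four statements
\[
\pr{inconsistent}(z,1),\quad \pr{implied}(z,0),\quad \pr{determined}(z),\quad \pr{dependent}(\{y\},z),
\]
and the deep and shallow versions of
\begin{equation}\label{eq:five}
\begin{gathered}
\pr{fixable}(z,0),\quad \pr{substitutable}(z,1,0),\quad \pr{removable}(z,1),\\
\pr{interchangeable}(z,1,0),\quad \pr{irrelevant}(z).
\end{gathered}
\end{equation}
We claim that each of these fourteen statements holds iff $\phi$ is false.

If $\phi$ is false, so is $\psi$. Then $\psi$ has no outcome, and all fourteen hold vacuously.

If $\phi$ is true, it has an outcome $t$. A position $(c,d,p)$ of $\psi$ is true iff $c\vee d$ holds and $p$ is true in $\phi$. By Proposition~\ref{prop:tests}(1) with $m=2$, the tuples
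\[
(0,1,t),\qquad(1,0,t),\qquad(1,1,t)
\]
are outcomes of $\psi$, and no outcome begins with $(0,0)$. The last two tuples refute determinacy and dependence. The first refutes inconsistency and implication. It also refutes both versions of each statement in \eqref{eq:five}, since each would demand an outcome beginning with $(0,0)$. This proves the claim.

Finally, take $\phi$ in 3CNF. Every clause of $\psi$ is then a table with at most seven rows, and also a linear inequality over $\{0,1\}$. The conjunction of the clauses is a circuit, and can be evaluated by a polynomial-time program. So $\psi$ can be written in polynomial time in any of the five encodings.
\end{proof}

\begin{proposition}
Fix $k\ge1$. On $\Sigma_k$QBFs, each of the nine deep properties is $\Pi_k^p$-complete, and each of the five shallow properties is $\Pi_{k+1}^p$-complete.
\end{proposition}

\begin{proof}[Proof (membership)]
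To refute a property, guess the tuple $t$ (and $t'$, for dependence) and check that it is a counterexample. Since $b$ takes only two values, the check needs a constant number of tests for membership in $\out$ and, for a shallow property, for $\admits_s$.

Apply Proposition~\ref{prop:tests}(1) with $m=|M_1|$. A test for membership in $\out$ evaluates at most $n+1$ formulas, each with at most $k-1$ blocks, so a $\Sigma_{k-1}^p$ oracle suffices. Hence the deep properties are in $\Pi_k^p$. By Proposition~\ref{prop:tests}(2), a test for $\admits_s$ evaluates one formula with at most $k$ blocks, so a $\Sigma_k^p$ oracle suffices. Hence the shallow properties are in $\Pi_{k+1}^p$.
\end{proof}

\begin{proof}[Proof (hardness)]
The reduction for Proposition~\ref{prop:pspace} maps $\Sigma_k$QBFs to $\Sigma_k$QBFs, so every property is $\Pi_k^p$-hard. This completes the proof of everything claimed in Propositions 11--13 of \cite{BCM07}.

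For the sharper lower bound on the shallow properties, let $\theta$ be $\forall Y\,\mathcal Q.\ C$, where $\mathcal Q$ is a $\Sigma_k$ prefix. Form the $\Sigma_k$QBF
\[
\psi:\quad\exists Y\,\exists z\ \mathcal Q.\ (z\vee C).
\]
For every assignment $u$ to $Y$, the position $(u,1)$ and all its prefixes are true. By Proposition~\ref{prop:prefix}, $(u,1)$ always extends to an outcome, and $(u,0)$ does so iff $\mathcal Q.\,C$ is true under $u$. The shallow version of each statement in \eqref{eq:five} therefore says exactly that $(u,0)$ extends to an outcome for every $u$, that is, that $\theta$ is true. Deciding the truth of $\theta$ is $\Pi_{k+1}^p$-hard.
\end{proof}

\subsection{Simplifications and Local Reasoning}

Let $P$ be the set of prefixes of outcomes of $\phi$. It is closed, being the union of the closed sets given by the winning strategies.

\begin{proposition}
Let $x_i$ be existential and $D'\subseteq D_i$. Suppose that every outcome $t$ has some $b\in D'$ with $t\admits_s b$. Then replacing $D_i$ by $D'$ does not change the truth value of $\phi$.
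\end{proposition}

\begin{proof}
Let $\phi'$ be the restricted formula. Shrinking the range of an existential quantifier cannot make a false formula true. Conversely, let $\phi$ be true, and let $T$ consist of the members of $P$ that are positions of $\phi'$. Only positions of length $i-1$ lose children in $\phi'$, and by hypothesis those in $T$ keep a child in $T$. So $T$ is closed for $\phi'$. It contains the empty position, and thus $\phi'$ is true.
\end{proof}

\begin{proposition}
Inconsistency, implication, determinacy and dependence hold in $\phi$ if they hold in some $\phi_c$. Deep fixability, substitutability, interchangeability and irrelevance hold in $\phi$ if they hold in every $\phi_c$.
\end{proposition}

\begin{proof}
A winning strategy for $\phi$ also wins $\phi_c$, so every outcome of $\phi$ is an outcome of $\phi_c$. The first four properties are preserved when the set of outcomes shrinks.

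The other four are conjunctions of substitutability statements, so suppose that $a$ is deep-substitutable to $b$ for $x_i$ in every $\phi_c$. For each outcome $t$ of $\phi$ with $t_i=a$, the tuple $t[i:=b]$ satisfies every constraint $c$, and so is a solution of $\phi$. Consequently
\[
\{\,p[i:=b]\ :\ p\in P \text{ has length at least } i \text{ and } p_i=a\,\}
\]
is closed, because $P$ is. The prefixes of $t[i:=b]$ of length at least $i$ belong to this set, and the shorter ones are prefixes of $t$. All are therefore true, and $t[i:=b]$ is an outcome by Proposition~\ref{prop:prefix}.
\end{proof}

\end{document}
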